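\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Wb}{\mathsf{Wb}}
\newcommand{\Wa}{\mathsf{Wa}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\q}{\mathsf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Boundary, asymmetric and mean transportation costs]{A short proof that the boundary, asymmetric and mean transportation costs agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Huesmann and Wachtel: for jointly equivariant random measures of equal intensity, the boundary and the asymmetric transportation costs per unit volume converge to the mean transportation cost. In particular, three constants of the random matching problem coincide for all $p\ge1$ and $d\ge3$.

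The upper bound holds on every cube without an error term. The lower bound follows from one inequality, which controls the mass and the cost of a limiting plan together.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of the main result of \cite{HW}, which identifies three constants attached to the transport between random points and the Lebesgue measure $\Leb$.
\medskip

Let $\eta$ be a Poisson point process of unit intensity on $\R^d$. Put $\Lambda_n=(-\frac n2,\frac n2)^d$ and $\kappa_n=n^{-d}\eta(\Lambda_n)$. The first two constants are
\begin{align*}
\underline c(p,d)=\lim_{n\to\infty}n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\kappa_n\Leb)],\qquad
c_a(p,d)=\lim_{n\to\infty}n^{-d}\E[\Wa^p_{\Lambda_n}(\eta,\kappa_n\Leb)].
\end{align*}
In the boundary cost $\Wb$, the boundary of the cube may emit and absorb mass. In the asymmetric cost $\Wa$, part of $\eta$ may in addition be left unused. These constants govern lower bounds for the convergence of empirical measures in Wasserstein distance \cite{BB,DSS,GHT}. The third constant $c_\infty(p,d)$, from \cite{HS}, is the least cost per unit volume of an equivariant coupling of $\eta$ and $\Leb$ on all of $\R^d$. Section \ref{S:2} contains the definitions. Answering a question of \cite{GHT}, Huesmann and Wachtel proved the following.

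\begin{theorem}[{\cite[Theorem 1.2]{HW}}]\label{T:Poisson}
Let $d\ge3$ and $p\ge1$. Then the two limits above exist and
\[
\underline c(p,d)=c_\infty(p,d)=c_a(p,d).
\]
\end{theorem}

They derive it from a statement about arbitrary equivariant random measures, Theorem \ref{T:general} below. We prove both theorems. As in \cite{HW}, we localize a global coupling for the upper bound and average local optimizers for the lower bound. The simplification comes from three changes.

First, we bound the cost of a pair $(x,y)$ by the length of the part of $[x,y]$ inside the cube. This gives the upper bound exactly, with no estimate on the mass that leaves the cube. Minkowski's inequality then takes care of $\kappa_n$, in place of the gluing constructions and the deviation estimate of \cite[Section 4]{HW}.

Second, we delete the mass coming from the boundary and follow the gain $(R^p-|x-y|^p)_+$ instead of the cost. The gain has finite range, so it ignores the boundary away from a layer of width $R$ and is continuous under vague limits. The resulting inequality \eqref{eq:key} replaces the separate estimates on the boundary mass, on the loss of mass at infinity and on the limiting cost.

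Third, we average over all translations at once and take the limit almost surely. The limit is then equivariant by construction. It need not be disintegrated or stationarised again, and the probability space needs no topology.

\begin{remark}
The proof also shows that the mean transportation cost is the supremum over $n$ of $n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\xi)]$, and likewise for $\Wa$. It uses neither the existence of an optimal equivariant coupling nor the finiteness of $c_\infty(p,d)$.
\end{remark}

\subsection{Related literature}
The only earlier proof of these theorems that we know is the one in \cite{HW}. The individual tools below are known. Averaging local optimizers over translations is the method of \cite{HS,Hue,HW}; see \cite{Hol} for a related construction of matchings. The boundary transport is due to \cite{FG}, and its relation to the shortcut distance \eqref{eq:rho} appears for instance in \cite{BG,PS}. Cutting edges at the boundary is the usual way to prove superadditivity of boundary functionals, cf.\ \cite{BB}. Paying a fixed reward, here $R^p$, per unit of transported mass is the Lagrangian form of partial transport \cite{CM}. The use of Koml\'os' theorem \cite{Kom} for compactness of random measures goes back at least to \cite{Bal}. Changing a constant density by stretching one coordinate is taken from \cite[Lemma 2.5]{CGPT}.

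Apart from textbook facts, the proofs quote only Koml\'os' theorem and a measurable selection theorem. Both are stated where they are used.

\section{Preliminaries}\label{S:2}

Fix $d\ge1$ and $p\ge1$. The marginals of a measure $\pi$ on $\R^d\times\R^d$ are denoted by $\pi^{(1)}$ and $\pi^{(2)}$. We write $\tau_z$ for the translation of measures by $z$ on $\R^d$, and by $(z,z)$ on $\R^d\times\R^d$.

\subsection{Local transportation distances}
Let $\Lambda$ be an open cube and let $\mu,\nu$ be locally finite measures. Each local cost is the infimum of $\int|x-y|^p\,d\pi$ over a class of measures $\pi$ on $\overline\Lambda\times\overline\Lambda$:
\begin{align*}
\Wb^p_\Lambda(\mu,\nu):&\qquad \pi^{(1)}=\mu\text{ on }\Lambda,\qquad \pi^{(2)}=\nu\text{ on }\Lambda;\\
\Wa^p_\Lambda(\mu,\nu):&\qquad \pi^{(1)}\le\mu\text{ on }\Lambda,\qquad \pi^{(2)}=\nu\llcorner\Lambda.
\end{align*}
Restricting a competitor for $\Wb$ to $\overline\Lambda\times\Lambda$ gives one for $\Wa$, so
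\begin{align}\label{eq:ab}
\Wa^p_\Lambda(\mu,\nu)\le\Wb^p_\Lambda(\mu,\nu).
\end{align}

Optimizers can be chosen measurably in $(\mu,\nu)$, for the following standard reason. Mass on $\partial\Lambda\times\partial\Lambda$ can be discarded, so we may require $\pi$ to have mass at most $\mu(\Lambda)+\nu(\Lambda)$. The competitors then form a nonempty weakly compact set, described by countably many Borel conditions on $(\mu,\nu,\pi)$. Now \cite[Corollary 1]{BP} applies: if $X,Y$ are Polish, $D\subset X\times Y$ is Borel with nonempty compact sections $D_x$, and $f:Y\to\R$ is continuous, then a minimizer of $f$ on $D_x$ can be chosen as a Borel function of $x$.

\subsection{Global transportation between random measures}
Let $(\Omega,\mathcal F,\P)$ be a probability space with a measurable flow $(\theta_z)_{z\in\R^d}$ that preserves $\P$. A random measure $\zeta$ on $\R^d$ or $\R^d\times\R^d$ is \emph{equivariant} if $\zeta^{\theta_z\omega}=\tau_z\zeta^\omega$ for all $z$ and $\omega$. Let $\eta,\xi$ be equivariant locally finite random measures on $\R^d$ with the same intensity in $(0,\infty)$. Multiplying both by a constant, we assume $\E\eta=\E\xi=\Leb$.

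An \emph{equivariant subcoupling} is an equivariant random measure $\Pi$ with $\Pi^{(1)}\le\eta$ and $\Pi^{(2)}\le\xi$ for every $\omega$. It is an \emph{equivariant coupling} if both inequalities are almost surely equalities.\footnote{The marginal identities are also obtained almost surely in \cite{Hue,HW}. The exceptional set is flow invariant, so it can be removed from $\Omega$.} Set
\[
\Cost_p(\Pi)=\E\int_{\Lambda_1\times\R^d}|x-y|^p\,d\Pi,\qquad
\Cost_p(\eta,\xi)=\inf_\Pi\Cost_p(\Pi),
\]
where the infimum runs over equivariant couplings and $\inf\emptyset=\infty$. For the Poisson process, $c_\infty(p,d)=\Cost_p(\eta,\Leb)$.

The \emph{displacement measure} of an equivariant subcoupling is
\[
m_\Pi(B)=\E\big[\Pi(\{(x,y):x\in\Lambda_1,\ y-x\in B\})\big],\qquad B\subset\R^d\text{ Borel}.
\]
It has mass at most one, and $\Cost_p(\Pi)=\int|v|^p\,dm_\Pi$. We use the mass transport principle in the form
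\begin{align}\label{eq:mtp}
\E\int F(x,y)\,d\Pi=\int\!\!\int F(z,z+v)\,dz\,dm_\Pi(v)\qquad\text{for Borel }F\ge0.
\end{align}
To see this, insert $1=\int1_{\Lambda_1}(x-z)\,dz$ on the left. Since $\E\Pi$ is invariant under every $\tau_z$, Tonelli's theorem turns the left side into $\E\int1_{\Lambda_1}(x)\int F(x+z,y+z)\,dz\,d\Pi$, which is the right side.

By \eqref{eq:mtp}, both marginals of $\Pi$ have intensity $m_\Pi(\R^d)$. If this equals one, the nonnegative measures $\eta-\Pi^{(1)}$ and $\xi-\Pi^{(2)}$ have mean zero and so vanish almost surely. Thus
\begin{align}\label{eq:full}
m_\Pi(\R^d)=1\quad\Longrightarrow\quad\Pi\text{ is an equivariant coupling.}
\end{align}

\begin{theorem}[{\cite[Theorem 2.2]{HW}}]\label{T:general}
For all $d\ge1$, $p\ge1$ and $\eta,\xi$ as above, we have in $[0,\infty]$
\[
\lim_{n\to\infty}n^{-d}\E[\Wa^p_{\Lambda_n}(\eta,\xi)]=\lim_{n\to\infty}n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\xi)]=\Cost_p(\eta,\xi).
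\]
\end{theorem}

\section{Proof of Theorem \ref{T:general}}

The theorem follows from \eqref{eq:ab} and the next two propositions, with $\kappa_n=1$ in the second. General $\kappa_n$ is needed in Section \ref{S:4}.

\begin{proposition}\label{P:upper}
For every $n$,
\[
n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\xi)]\le\Cost_p(\eta,\xi).
\]
\end{proposition}

\begin{proposition}\label{P:lower}
If $\kappa_n\ge0$ are random variables with $\E[(1-\kappa_n)_+\,\xi(\Lambda_n)]=o(n^d)$, then
\[
\Cost_p(\eta,\xi)\le\liminf_{n\to\infty}n^{-d}\E[\Wa^p_{\Lambda_n}(\eta,\kappa_n\xi)].
\]
\end{proposition}

\subsection{From an equivariant coupling to a boundary transport}
Fix $n$. Let $\delta(x)=\operatorname{dist}(x,\Lambda_n^c)$ and define the shortcut distance
\begin{align}\label{eq:rho}
\rho(x,y)=\min\{|x-y|,\ \delta(x)+\delta(y)\},\qquad x,y\in\R^d.
\end{align}

\begin{lemma}\label{L:cut}
If the marginals of a measure $\pi$ on $\R^d\times\R^d$ agree with $\mu$ and $\nu$ on $\Lambda_n$, then $\Wb^p_{\Lambda_n}(\mu,\nu)\le\int\rho^p\,d\pi$.
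\end{lemma}

\begin{proof}
Let $b(x)$ be a Borel choice of a point of $\partial\Lambda_n$ nearest to $x$. Keep the pairs with $|x-y|<\delta(x)+\delta(y)$, all of which lie in $\Lambda_n\times\Lambda_n$. Remove every other pair $(x,y)$, adding $(x,b(x))$ if $x\in\Lambda_n$ and adding $(b(y),y)$ if $y\in\Lambda_n$. The new measure lives on $\overline\Lambda_n\times\overline\Lambda_n$ and has the same marginals on $\Lambda_n$. A kept pair costs $\rho(x,y)^p$, and a replaced pair costs $\delta(x)^p+\delta(y)^p\le\rho(x,y)^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:upper}]
The length of $[x,y]\cap\Lambda_n$ is at least $\rho(x,y)$. This is clear if the segment lies in $\Lambda_n$. Otherwise its initial piece of length $\delta(x)$ and its final piece of length $\delta(y)$, taken without endpoints, are disjoint and lie in $\Lambda_n$. Since $s^p\le s$ on $[0,1]$, we get
\[
\rho(z,z+v)^p\le\Big(|v|\int_0^1 1_{\Lambda_n}(z+tv)\,dt\Big)^p\le|v|^p\int_0^1 1_{\Lambda_n}(z+tv)\,dt.
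\]
The integral of the right side over $z$ is $n^d|v|^p$. By \eqref{eq:mtp}, every equivariant coupling $\Pi$ therefore satisfies
\begin{align}\label{eq:exact}
\E\int\rho^p\,d\Pi\le n^d\,\Cost_p(\Pi).
\end{align}
Apply Lemma \ref{L:cut} and take the infimum over $\Pi$.
\end{proof}

\subsection{From asymmetric transports to an equivariant coupling}
Koml\'os' theorem \cite{Kom} states that a bounded sequence in $L^1(\P)$ has a subsequence all of whose subsequences have almost surely convergent Ces\`aro means.

\begin{lemma}\label{L:limit}
For any equivariant subcouplings $\Pi_1,\Pi_2,\dots$ there is an equivariant subcoupling $\Pi$ such that
\[
\int g\,dm_\Pi\ge\liminf_{n\to\infty}\int g\,dm_{\Pi_n}\qquad\text{for all }0\le g\in C_c(\R^d).
\]
\end{lemma}

\begin{proof}
Choose a countable $\mathcal D\subset C_c(\R^{2d})$ such that every function in $C_c(\R^{2d})$ is a uniform limit of elements of $\mathcal D$ supported in a common compact set. Since $\Pi_n^{(1)}\le\eta$, the sequence $\int f\,d\Pi_n$ is bounded in $L^1(\P)$ for each $f\in\mathcal D$. Koml\'os' theorem and a diagonal argument give a subsequence of $(\Pi_n)$, with Ces\`aro means $S_N$, such that
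\[
\Omega_0=\Big\{\omega:\int f\,dS_N^\omega\text{ converges for all }f\in\mathcal D\Big\}
\]
has probability one. The $S_N$ are equivariant subcouplings. By the bound $S_N^{(1)}\le\eta$ and the Riesz representation theorem, $\Omega_0$ is exactly the set where $S_N$ converges vaguely. It is therefore flow invariant. Put $\Pi=\lim_NS_N$ on $\Omega_0$ and $\Pi=0$ elsewhere. Vague limits commute with translations and preserve upper bounds on marginals, so $\Pi$ is an equivariant subcoupling.

Take $0\le\varphi\in C_c(\R^d)$ with $\int\varphi\,dx=1$ and let $F(x,y)=\varphi(x)g(y-x)$. Then $F\in C_c(\R^{2d})$ and $\int F\,dS_N\le\|g\|_\infty\int\varphi\,d\eta$. By \eqref{eq:mtp} and dominated convergence,
\[
\int g\,dm_\Pi=\E\int F\,d\Pi=\lim_{N\to\infty}\int g\,dm_{S_N}\ge\liminf_{n\to\infty}\int g\,dm_{\Pi_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Write $A_n=\Wa^p_{\Lambda_n}(\eta,\kappa_n\xi)$ and $c=\liminf_n n^{-d}\E[A_n]$. We may assume $c<\infty$, and we work along a subsequence on which $c$ is the limit. Let $\q_n$ be a measurable optimizer for $A_n$. Delete its boundary part and average over translations:
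\[
\pi_n=\frac{\q_n\llcorner(\Lambda_n\times\Lambda_n)}{\max(1,\kappa_n)},\qquad
\Pi_n^\omega=n^{-d}\int_{\R^d}\tau_z\pi_n^{\theta_{-z}\omega}\,dz.
\]
A change of variables in $z$ shows that $\Pi_n$ is equivariant. The marginals of $\tau_z\pi_n^{\theta_{-z}\omega}$ are bounded by $1_{\Lambda_n+z}\,\eta^\omega$ and $1_{\Lambda_n+z}\,\xi^\omega$, and $\int1_{\Lambda_n+z}\,dz=n^d$. Hence $\Pi_n$ is an equivariant subcoupling. Since the flow preserves $\P$ and $\int1_{\Lambda_1}(x+z)\,dz=1$,
\begin{align}\label{eq:average}
\int g\,dm_{\Pi_n}=n^{-d}\,\E\int g(y-x)\,d\pi_n\qquad\text{for Borel }g\ge0.
\end{align}
Let $\Pi$ be the subcoupling provided by Lemma \ref{L:limit}.

Fix $R>0$ and put $g(v)=(R^p-|v|^p)_+$. For $n>2R$, the function $g(y-x)$ vanishes on $\partial\Lambda_n\times\Lambda_{n-2R}$. As $g(v)\ge R^p-|v|^p$, this gives
\[
\int_{\Lambda_n\times\Lambda_n}g(y-x)\,d\q_n\ge\int_{\overline\Lambda_n\times\Lambda_{n-2R}}g(y-x)\,d\q_n\ge R^p\kappa_n\,\xi(\Lambda_{n-2R})-A_n.
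\]
Divide by $\max(1,\kappa_n)$ and note that $\kappa_n/\max(1,\kappa_n)=1-(1-\kappa_n)_+$. By \eqref{eq:average} and the hypothesis on $\kappa_n$,
\[
\int g\,dm_{\Pi_n}\ge R^p\,\frac{(n-2R)^d-o(n^d)}{n^d}-\frac{\E[A_n]}{n^d}\longrightarrow R^p-c.
\]
Hence $\int g\,dm_\Pi\ge R^p-c$. Since $g(v)=R^p-\min(|v|,R)^p$, this says
\begin{align}\label{eq:key}
R^p\big(1-m_\Pi(\R^d)\big)+\int\min(|v|,R)^p\,dm_\Pi(v)\le c\qquad\text{for every }R>0.
\end{align}
Both terms are nonnegative. As $R\to\infty$, the first forces $m_\Pi(\R^d)=1$, so $\Pi$ is an equivariant coupling by \eqref{eq:full}. The second gives $\Cost_p(\Pi)\le c$.
\end{proof}

\section{Semidiscrete matching}\label{S:4}

Now let $d\ge3$, let $\eta$ be the Poisson process, and take $\xi=\Leb$ and $\kappa_n=n^{-d}\eta(\Lambda_n)$. We need only the usual bound on the central moments of a Poisson variable,
\begin{align}\label{eq:moments}
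\E[|\kappa_n-1|^r]\le C_r\,n^{-dr/2},\qquad r\ge1,\ n\ge1.
\end{align}
We also use the triangle inequality $\rho(x,z)\le\rho(x,y)+\rho(y,z)$. It is clear when both terms on the right are Euclidean distances. If, say, $\rho(x,y)=\delta(x)+\delta(y)$, it follows from $\rho(x,z)\le\delta(x)+\delta(z)$ and $\delta(z)\le\delta(y)+\rho(y,z)$.

\begin{proof}[Proof of Theorem \ref{T:Poisson}]
Proposition \ref{P:lower} applies, by \eqref{eq:moments} with $r=1$. In view of \eqref{eq:ab}, it remains to show that
\begin{align}\label{eq:goal}
\limsup_{n\to\infty}n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\kappa_n\Leb)]\le\Cost_p(\Pi)
\end{align}
for every equivariant coupling $\Pi$ of $\eta$ and $\Leb$.

Consider the box $B=(-\frac{\kappa_nn}2,\frac{\kappa_nn}2)\times(-\frac n2,\frac n2)^{d-1}$, which is empty if $\kappa_n=0$. Fix a point $y^*\notin\Lambda_n$ and set
\[
T(y)=(y_1/\kappa_n,y_2,\dots,y_d)\quad\text{for }y\in B,\qquad T(y)=y^*\quad\text{for }y\notin B.
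\]
Then $T_\#\Leb=\kappa_n\Leb$ on $\Lambda_n$. Using $\rho(y,T(y))\le|y-T(y)|$ on $B$ and $\rho(y,T(y))\le\delta(y)$ off $B$, we find
\[
\rho(y,T(y))\le n|\kappa_n-1|\,1_{B\cup\Lambda_n}(y).
\]
The set $B\cup\Lambda_n$ has volume at most $(1+|\kappa_n-1|)n^d$. By \eqref{eq:moments} and $d\ge3$,
\[
\varepsilon_n:=n^{-d}\,\E\int\rho(y,T(y))^p\,dy\le n^p\,\E\big[|\kappa_n-1|^p+|\kappa_n-1|^{p+1}\big]\le C\,n^{p(1-d/2)}\longrightarrow0.
\]
Now apply Lemma \ref{L:cut} to the image of $\Pi$ under $(x,y)\mapsto(x,T(y))$. The triangle inequality for $\rho$, Minkowski's inequality and \eqref{eq:exact} yield
\[
\Big(n^{-d}\E[\Wb^p_{\Lambda_n}(\eta,\kappa_n\Leb)]\Big)^{1/p}
\le\Big(n^{-d}\,\E\int\rho(x,T(y))^p\,d\Pi\Big)^{1/p}
\le\Cost_p(\Pi)^{1/p}+\varepsilon_n^{1/p}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
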